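\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The Exact Modulus of Continuity of Zero-Hitting Times of Bessel Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let one Brownian motion drive the Bessel processes of all starting points $x$ and all dimensions $\delta\le0$. Beliaev, Margarint and Shekhar showed that the hitting time of zero is continuous in $(x,\delta)$. We determine its joint modulus of continuity on this whole range by an integral test. The optimal H\"older exponent, in either variable, is $\big(\frac{\sqrt{4-2\delta}-2}{\sqrt{4-2\delta}-1}\big)^2$, and at $\delta=0$ the modulus is logarithmic with power $1/2$. The optimal exponent is almost surely attained for each fixed $\delta<0$, but it is not attained on a random residual set of dimensions.
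\end{abstract}

\noindent{\em Keywords:} Bessel flow, hitting times, modulus of continuity, integral test.

\noindent{\em AMS 2020 Subject Classification:} 60G17, 60H10, 60J60, 60J67.

\section{Introduction}

This article determines how regularly the zero-hitting time of a Bessel process depends on the starting point and the dimension. Fix a standard Brownian motion $B$. For $x\ne0$, let $\zeta^x_\delta$ be the first time at which the solution of
\[
dZ_t=dB_t+\frac{\delta-1}{2Z_t}\,dt,\qquad Z_0=x,
\]
reaches zero, and put $\zeta^0_\delta=0$. Beliaev, Margarint and Shekhar \cite[Theorem 1.1]{BMS} proved that $(x,\delta)\mapsto\zeta^x_\delta$ is almost surely continuous on $\mathbb R\times(-\infty,0]$. Their theorem gives no rate. To state the exact one, set
\[
q=\sqrt{4-2\delta},\qquad \alpha(\delta)=\Big(\frac{q-2}{q-1}\Big)^2,\qquad \beta(\delta)=\frac{2-\alpha(\delta)}{q},
\]
and, given a non-decreasing function $\ell:[1,\infty)\to[1,\infty)$,
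\[
h_{\delta,\ell}(\eps)=\eps^{\alpha(\delta)}\bigg(\frac{\ell(\log(1/\eps))}{\sqrt{\log(1/\eps)}}\bigg)^{\beta(\delta)}.
\]
Throughout, $I\subset\mathbb R$ is a compact interval of positive length.

\begin{theorem}\label{thm1}
Let $\delta_1\le\delta_0\le0$. Let $\omega(\eps)$ be the supremum of $|\zeta^x_\delta-\zeta^{x'}_{\delta'}|$ over pairs of points of $I\times[\delta_1,\delta_0]$ with $|x-x'|+|\delta-\delta'|\le\eps$. Then almost surely
\[
\limsup_{\eps\downarrow0}\frac{\omega(\eps)}{h_{\delta_0,\ell}(\eps)}=
\begin{cases}0&\text{if }\int_1^\infty\frac{du}{u\ell(u)}<\infty,\\[1mm]
\infty&\text{if }\int_1^\infty\frac{du}{u\ell(u)}=\infty.\end{cases}
\]
\end{theorem}

Thus for $\delta_0<0$ the field is jointly H\"older of order exactly $\alpha(\delta_0)$. For $\delta_0=0$, the bound $\omega(\eps)=O\big((\log\log\frac1\eps)^\lambda/\sqrt{\log(1/\eps)}\big)$ holds if and only if $\lambda>1$.

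\begin{remark}
The range $\delta\le0$ cannot be enlarged, as was anticipated in \cite{BMS}. Fix rational $\delta_*\in(0,1)$ and $t>0$. Run backwards from time $t$, the equation of dimension $\delta_*$ is the Bessel equation of dimension $2-\delta_*<2$. Its solution from a small random $z>0$ therefore hits zero before reaching time $0$. By comparison, every process with $x>0$ and $\delta\ge\delta_*$ which is alive at time $t$ lies above $z$ at that time, and so outlives the process of dimension $\delta_*$ started from $(t,z)$. Hence $\{\zeta^x_\delta:x>0,\ \delta_*\le\delta<2\}$ is nowhere dense. By Baire's theorem, almost surely $\zeta$ is either constant or discontinuous on every connected subset of $(0,\infty)\times(0,2)$.
\end{remark}

For $\delta=1-4/\kappa$, the process $\sqrt\kappa Z$ is the reverse SLE$_\kappa$ flow on the real line, and $\zeta$ records when a boundary point is welded. The problem behind \cite{BMS} is to understand SLE$_\kappa$ for all $\kappa$ at once, so one also wants to know what holds for all $\delta$ at once. By the H\"older exponent of a function we mean the supremum of those $\lambda\ge0$ for which it is $\lambda$-H\"older.

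\begin{theorem}\label{thm2}
Almost surely the following statements hold.
\begin{enumerate}
\item For every $\delta\le0$ and every $I$, the H\"older exponent of $x\mapsto\zeta^x_\delta$ on $I$ is $\alpha(\delta)$.
\item For every $x\ne0$ and all $\delta_1<\delta_0\le0$, the H\"older exponent of $\delta\mapsto\zeta^x_\delta$ on $[\delta_1,\delta_0]$ is $\alpha(\delta_0)$.
\item For Lebesgue almost every $\delta<0$, the function $x\mapsto\zeta^x_\delta$ is $\alpha(\delta)$-H\"older on every $I$. For all $\delta$ in a residual subset of $(-\infty,0)$, it is $\alpha(\delta)$-H\"older on no $I$.
\end{enumerate}
\end{theorem}

We do not determine the exact modulus at the exceptional dimensions of part (c).

We know of no earlier modulus of continuity for $\zeta$. Hitting times for deterministic Loewner drivers are studied by Margarint and Mesikepp \cite{MM}, and differentiability of Bessel flows by Vostrikova \cite{Vo}. The optimal H\"older exponent of the SLE trace, which is a different quantity, was found by Johansson Viklund and Lawler \cite{JVL}.

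\begin{remark}
Theorem \ref{thm1} is modelled on Hu's integral test \cite{Hu} for the minimum of a branching random walk. From that paper and from A\"id\'ekon and Shi \cite{AS} we take two ideas: Doob's inequality for a truncated additive martingale, and a second moment estimate with a curved barrier, which goes back to Bramson \cite{Br}. Tilting by powers of the flow and of its derivative is standard in SLE theory, see \cite{JVL}. Logarithmic moduli are known for critical cascades and critical chaos \cite{BKNSW,Wo}. Theorem \ref{thm2}(c) was suggested by the exceptional directions of multidimensional branching Brownian motion \cite{SBM}. Here there is no tree of independent particles, and its role is played by pathwise inequalities for the flow.
\end{remark}

Section \ref{prelim} fixes notation and Section \ref{tech} contains the technical lemmas. In Section \ref{main} we deduce both theorems from Propositions \ref{upper} and \ref{lower}, which are proved in Sections \ref{pfupper} and \ref{pflower}.

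\section{Preliminaries}\label{prelim}

By the symmetry $B\to-B$ it suffices to treat $x\ge0$. We use the parameter $a=(1-\delta)/2\ge1/2$ and write $\zeta_a(x)$, $\alpha(a)$, $h_{a,\ell}$ accordingly. Put $\theta=q-1$ and $c=(q-2)^2/4$. Since $q^2=4a+2$,
\[
a+c=\frac{\theta^2}2,\qquad a+\frac12-c=\theta,\qquad \alpha=\frac{2c}{a+c}.
\]
A prime or a subscript on $q,\theta,c,\alpha,\beta$ refers to the corresponding value of $a$. Positive constants $C$ (large) and $\gamma$ (small) may change from line to line. The modulus of continuity of $\zeta_a$ on $I$ is $\omega_{a,I}$, and $\omega_a=\omega_{a,[0,1]}$.

An \emph{$a$-trajectory} is a solution of $X_t=x+B_t-a\int_0^tds/X_s$ with $x>0$. It \emph{dies} at time $\zeta_a(x)$, and its \emph{clock} is $\int_0^tX_s^{-2}ds$. Two $a$-trajectories satisfy, while both are alive,
\begin{equation}\label{gap}
Y_t-X_t=(Y_0-X_0)\exp\Big(a\int_0^t\frac{ds}{X_sY_s}\Big).
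\end{equation}

We use the following result \cite[Theorem 1.1 and Proposition 4.1]{BMS}: almost surely $\zeta$ is jointly continuous, and $\zeta_a$ is an increasing homeomorphism of $[0,\infty)$ for every $a\ge1/2$. Let $\chi_a$ be its inverse.

The trajectories alive at time $t$ occupy positions arbitrarily close to zero, since otherwise $\zeta_a$ would omit an interval to the right of $t$. Together with \eqref{gap}, this shows that exactly one $a$-trajectory passes through each point $(t,z)$ with $z>0$. Let $U_a(t,z)$ be its clock at time $t$. This is non-increasing in $z$, and by \eqref{gap} the starting point $x$ satisfies
\begin{equation}\label{jac}
dx=e^{-aU_a(t,z)}\,dz .
\end{equation}
A superscript $(t)$ will refer to the flow driven by $B_{t+\cdot}-B_t$. We have $\zeta_a(x)=t+\zeta_a^{(t)}(z)$, and $z\mapsto x$ is $1$-Lipschitz by \eqref{jac}. Hence
\begin{equation}\label{restart}
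\omega_{a,[\chi_a(t),\chi_a(t)+r]}\ge\omega^{(t)}_{a,[0,r]}.
\end{equation}

For an $a$-trajectory $X$, let $\tau_u$ be the time at which its clock shows $u$, and put
\[
\rho_u=X_{\tau_u},\qquad V_u=-\log\rho_u-cu,\qquad\text{so that } d\tau_u=\rho_u^2\,du.
\]
For fixed $(a,x)$, Lamperti's representation \cite[Chapter XI]{RY} says that the clock diverges at $\zeta_a(x)$ and that $V$ is a Brownian motion with drift $\theta$ started from $-\log x$. Let $\Q$ be the law under which $V$ has no drift:
\begin{equation}\label{girs}
\frac{d\Q}{d\P}=e^{-\theta(V_u-V_0)+\theta^2u/2}\quad\text{on }\sigma(V_s:s\le u).
\end{equation}

\section{Some Technical Lemmas}\label{tech}

\begin{lemma}\label{compare}
Let $1/2\le a\le a'\le\bar a$ and $T\ge1$. The constants below depend only on $B$, $\bar a$ and $T$.
\begin{enumerate}
\item If an $a$-trajectory $X$ and an $a'$-trajectory $X'$ satisfy $X_t=X'_t\ge0$, then on $[0,t]$ we have $0\le X'-X\le(a'/a-1)\max_{[0,t]}X$.
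\item For $t\le T$ we have $0\le\chi_{a'}(t)-\chi_a(t)\le C(a'-a)$. For $t\in[1/T,T]$ this difference is at least $\gamma(a'-a)$.
\item For $t<t'\le T$ we have $\chi_a(t')-\chi_a(t)\le C\big(\chi_{a'}(t')-\chi_{a'}(t)\big)^{a/a'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $D=X'-X$ vanishes at $t$, and on $[0,t)$
\begin{equation}\label{Deq}
-\dot D=\frac{a'}{X'}-\frac aX=\frac{a'-a}{X'}-\frac{aD}{XX'}.
\end{equation}
In reversed time, $D$ increases when $D<0$ and decreases when $D>(a'/a-1)X$. This proves (a).

By (a), all trajectories dying by time $T$ lie below the $\bar a$-trajectory dying at $T$, so they are uniformly bounded. The first part of (b) is now (a) with $X_t=0$. If $t\ge1/T$, then $X$ and $X'$ lie above the $\frac12$-trajectory dying at $1/T$, so they are bounded below on $[0,1/(2T)]$. On that interval $-\dot D\ge\gamma(a'-a)-CD$ and $D\ge0$. Gronwall's inequality gives the second part.

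For (c), let $X,Y$ be the $a$-trajectories dying at $t,t'$, and let $S=\int_0^tds/(X_sY_s)$. By \eqref{gap}, $\chi_a(t')-\chi_a(t)=Y_te^{-aS}$. Replacing $a$ by $a'$ raises both trajectories, so $\chi_{a'}(t')-\chi_{a'}(t)\ge Y_te^{-a'S}$. Since $Y_t\le C$, the claim follows.
\end{proof}

The next two lemmas concern the function
\[
F_a(u)=\sup\{X_t:\ X\text{ is an $a$-trajectory with $X_0\le1$ whose clock at $t$ is at least }u\}.
\]
It is non-increasing in $u$. By Lemma \ref{compare}(a) it is also non-increasing in $a$.

\begin{lemma}\label{pathwise}
For all $m\ge0$ and $\eps>0$, we have $\omega_a(\eps)\le16\big(\eps^2e^{2am}+\int_m^\infty F_a(u)^2du\big)$.
\end{lemma}

\begin{proof}
Let $0\le x<y\le1$ with $y-x\le\eps$, let $Y$ start from $y$, and let $\zeta_a(x)\le t<\zeta_a(y)$. The trajectory through $(t,Y_t/2)$ starts in $(x,y)$. Put $u=U_a(t,Y_t)$ and $u'=U_a(t,Y_t/2)\ge u$. By the definition of $F_a$, and by \eqref{gap} with $2/(XY)\le X^{-2}+Y^{-2}$,
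\[
Y_t\le2F_a(u')\qquad\text{and}\qquad Y_t\le2\eps e^{a(u+u')/2}.
\]
Either $u'\ge m+|u-m|/2$, or else $u<m$ and $u+u'<2m-(m-u)/2$. Therefore
\[
Y_t^2\le4F_a\big(m+|u-m|/2\big)^2+4\eps^2e^{2am}e^{-a(m-u)/2}\one_{u<m}.
\]
Since $dt=Y_t^2\,du$, integrating in $u$ bounds $\zeta_a(y)-\zeta_a(x)$ as claimed.
\end{proof}

\begin{lemma}\label{maximal}
Fix $a\ge1/2$. For $r>0$ and $A,N\ge1$,
\begin{gather*}
\P\big[F_a(u)>re^{-cu}\text{ for some }u\ge0\big]\le r^{-q},\\
\P\big[F_a(u)\le Ae^{-cu}\text{ for all }u\le N,\ \ F_a(u)>re^{-cu}\text{ for some }u\ge N\big]\le\frac{1+\log A}{r^q\sqrt N}.
\end{gather*}
\end{lemma}

\begin{proof}
For the trajectory from $x\in(0,1]$, let $H_u$ be the $\Q$-probability of $\{\min_{[0,N]}V\ge-\log A\}$ given $V|_{[0,u]}$. The reflection principle gives $H_0\le\log(A/x)/\sqrt N$. By \eqref{girs}, the process $H_ue^{-\theta V_u+\theta^2u/2}$ is a non-negative $\P$-martingale, and it tends to $0$. Read it in the original time and set it to $0$ after death. By Fatou's lemma this gives a supermartingale $M_t(x)$ in the filtration of $B$. So $M_t=\int_0^1M_t(x)\,dx$ is a non-negative supermartingale, and
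\[
M_0\le\frac1{\sqrt N}\int_0^1x^\theta\log(A/x)\,dx\le\frac{1+\log A}{q\sqrt N}.
\]
By \eqref{jac}, $M_t(x)\,dx=H\,z^{q-1}e^{qcU_a(t,z)}dz$.

On the second event of the lemma, some trajectory from $(0,1]$ passes through a point $(t,z_*)$ with $t$ rational, $u=U_a(t,z_*)\ge N$ and $z_*e^{cu}>r$. The trajectories below it at time $t$ have clock at least $u$, and they have $H=1$. Hence
\[
M_t\ge e^{qcu}\int_0^{z_*}z^{q-1}dz>r^q/q .
\]
Doob's inequality over rational times gives the second bound. The same argument with $H\equiv1$ and $M_0=1/q$ gives the first.
\end{proof}

In the last two lemmas $X$ is an $a$-trajectory from $x$, with divergent clock, which dies at $T$. For $a'\ge1/2$ we put
\begin{equation}\label{zu}
z_u=2a\int_u^\infty\rho_s\,ds=2a\int_{\tau_u}^T\frac{dt}{X_t},\qquad U'_u=U_{a'}(\tau_u,\rho_u).
\end{equation}
Note that $z_0=2(x+B_T)<\infty$, and that $U'_u=u$ when $a'=a$.

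\begin{lemma}\label{profile}
For every $u\ge0$ we have $U_{a'}(T,z_u)\le U'_u+2$.
\end{lemma}

\begin{proof}
Let $Y$ be the $a'$-trajectory through $(T,z_u)$. The derivative of $Y-X$ is at most $a/X$, so $Y-X\ge z_u/2$ on $[\tau_u,T]$. In particular $Y_{\tau_u}\ge\rho_u$, so the clock of $Y$ at $\tau_u$ is at most $U'_u$. Moreover $\int_{\tau_u}^TY_t^{-2}dt\le(2/z_u)\int_{\tau_u}^Tdt/X_t=1/a\le2$.
\end{proof}

The next lemma measures how quickly two dimensions decorrelate. It is needed only for Theorem \ref{thm2}(c).

\begin{lemma}\label{decor}
Let $J\subset(1/2,\infty)$ be a compact interval so short that $|q-q'|\le(q'-2)/3$ for all $a,a'\in J$. Fix $a\ne a'$ in $J$ and $x,u>0$. Let $x'$ be the starting point of the $a'$-trajectory through $(\tau_u,\rho_u)$. Then
\[
\big(\rho_ue^{c'U'_u}\big)^{q'}=(x'/x)^{q'-2}\,x^{q'-q}\,e^{-qV_u}\,\mathcal E,
\]
where $\mathcal E$ is a function of $V|_{[0,u]}$ and $\E_\Q[\mathcal E^{\theta/q}]\le Ce^{-\gamma(a-a')^2u}$. The constants depend only on $J$.
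\end{lemma}

\begin{proof}
Call this $a'$-trajectory $X'$. For $s\le u$ put $W_s=V_u-V_{u-s}$ and $\Lambda_s=X'_{\tau_{u-s}}/\rho_{u-s}$. Under $\Q$ the process $W$ is a Brownian motion, and $\rho_{u-s}=\rho_ue^{W_s+cs}$. By \eqref{Deq}, which holds for either order of $a$ and $a'$, the function $(\Lambda_s-1)e^{W_s+cs}$ has derivative $(a'/\Lambda_s-a)e^{W_s+cs}$. So $\Lambda$ is adapted to $W$, and
\[
d\Lambda=(1-\Lambda)\,dW+\big(a'/\Lambda-a+(\tfrac12-c)(\Lambda-1)\big)ds,\qquad\Lambda_0=1.
\]
Put $k=q-2$, $k'=q'-2$, $\Delta=k'-k$ and $\eta=(k'/\Lambda-k)/\Delta$. By It\^o's formula the drift of $\log\Lambda$ is $(a'-\frac12)\Lambda^{-2}-k\Lambda^{-1}-c$. As $c=k^2/4$ and $a'-\frac12=c'+k'$, we obtain
\begin{equation}\label{logL}
k'\,d\log\Lambda=\Delta(\eta-1)\,dW+\big(q'(c'\Lambda^{-2}-c)+\tfrac12\Delta^2\eta^2\big)ds.
\end{equation}
Integrate over $[0,u]$, using $\int_0^u\Lambda^{-2}ds=U'_u$ and $\Lambda_u=x'/x$. This gives the stated identity with
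\[
\mathcal E=\exp\Big(-\Delta\int_0^u\eta\,dW-\frac{\Delta^2}2\int_0^u\eta^2ds\Big).
\]

When $|\eta|\le1/2$ we have $|\Lambda^{-1}-1|\le1/2$. Also $c'\Lambda^{-2}-c=\Delta\eta(\Delta\eta+2k)/4$. By \eqref{logL}, in this region the drift of $\eta$ is bounded uniformly in $\Delta$, and its diffusion coefficient $(1-\eta)/\Lambda$ lies in $[1/4,3]$. Take a smooth function $g$, supported in $[-1/2,1/2]$, with $g(y)=y^2$ near $0$. The drift of $g(\eta)$ is bounded, and it is at least $\gamma$ near $\eta=0$. So it is everywhere at least $\gamma-C\eta^2$. The martingale part of $g(\eta)$ has a bounded integrand, and $g$ is bounded. The exponential martingale inequality therefore gives $\gamma_1>0$ such that the event $E=\{\int_0^u\eta^2ds\le\gamma_1u\}$ satisfies $\Q[E]\le Ce^{-\gamma u}$.

Let $p=\theta/q\in[1/2,1)$. By H\"older's inequality, $\E_\Q[\mathcal E^p;E]\le\Q[E]^{1-p}$. Off $E$, the variable $\mathcal E^p$ is at most $e^{-p(1-p)\gamma_1\Delta^2u/2}$ times the stochastic exponential of $-p\Delta\int\eta\,dW$, whose mean is at most $1$. Since $|\Delta|\asymp|a-a'|$, the lemma follows.
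\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{main}

Both theorems rest on the following propositions, whose proofs are deferred. Write
\[
\|\zeta_a\|_I=\sup_{x\ne y\in I}\frac{|\zeta_a(x)-\zeta_a(y)|}{|x-y|^{\alpha(a)}}.
\]

\begin{proposition}\label{upper}
Let $1/2\le a_0\le\bar a$ and $\int_1^\infty\frac{du}{u\ell(u)}<\infty$. Then almost surely $\sup_{a\in[a_0,\bar a]}\omega_a(\eps)=o(h_{a_0,\ell}(\eps))$.
\end{proposition}

\begin{proposition}\label{lower}
\begin{enumerate}
\item Let $a\ge1/2$. Suppose that $\ell(u)/\sqrt u$ is non-increasing and $\int_1^\infty\frac{du}{u\ell(u)}=\infty$. Then $\limsup_{\eps\downarrow0}\omega_{a,[0,2]}(\eps)/h_{a,\ell}(\eps)=\infty$ with positive probability.
\item Let $J\subset(1/2,\infty)$ be a compact interval of positive length. Then $\sup_{a\in J}\|\zeta_a\|_{[0,2]}=\infty$ with positive probability.
\end{enumerate}
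\end{proposition}

Let $E_r$ be either event of Proposition \ref{lower}, with $[0,r]$ in place of $[0,2]$. By Brownian scaling $\P[E_r]$ does not depend on $r$; in case (a) we use that $h_{a,\ell}(2\eps)\asymp h_{a,\ell}(\eps)$. The events decrease as $r\downarrow0$, and $E_r$ depends only on $B$ up to time $\zeta_{1/2}(r)$, which tends to $0$. Blumenthal's zero-one law gives
\begin{equation}\label{zeroone}
\P[E_r]=1\qquad\text{for all }r>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $[a_0,\bar a]$ correspond to $[\delta_1,\delta_0]$. Suppose that the integral converges. By symmetry and scaling we may take $I=[0,1]$. For $a\le a'$ and $y\in[0,1]$, Lemma \ref{compare}(b) gives $\zeta_{a'}(y)=\zeta_a(\tilde y)$ with $0\le y-\tilde y\le C(a'-a)$. Hence
\[
\omega(\eps)\le\sup_a\omega_a(C\eps)\le(C+1)\sup_a\omega_a(\eps),
\]
and Proposition \ref{upper} applies.

Suppose that the integral diverges. By the first half, the upper limit is $0$ for the function $\log^2(eu)$. So it suffices to treat $\min\{\ell(u),\log^2(eu)\}$, and we may assume $\ell(u)\le\log^2(eu)$. Put $\tilde\ell(u)=\sup_{r\ge1}\ell(ru)/\sqrt r$. This function is non-decreasing, $\tilde\ell(u)/\sqrt u$ is non-increasing, and $\ell(u)\le\tilde\ell(u)\le\ell(u^2)+C$. Its integral thus diverges, and we may replace $\ell$ by $\tilde\ell$. Now \eqref{zeroone} holds for the flow restarted at any rational time. Every $I\subset[0,\infty)$ contains an interval $[\chi_{a_0}(t),\chi_{a_0}(t)+r]$ with $t,r$ rational, so \eqref{restart} concludes the proof.
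\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We apply Theorem \ref{thm1} to all rectangles with rational corners, degenerate ones included. Since $\alpha$ is continuous, the exponents in (a) and (b) are at least as stated.

For the converse, let $a_0\ge1/2$ be arbitrary, let $a'>a_0$ be rational and let $\lambda>\alpha(a')$. By the case $\ell\equiv1$, every time interval contains arbitrarily close points $t<t'$ with $\chi_{a'}(t')-\chi_{a'}(t)\le(t'-t)^{1/\lambda}$. By Lemma \ref{compare}(c),
\begin{equation}\label{smallgap}
\chi_a(t')-\chi_a(t)\le C(t'-t)^{a_0/(\lambda a')}\qquad\text{for all }a\in[a_0,a'].
\end{equation}
So the exponent of $\zeta_{a_0}$ on any interval is at most $\lambda a'/a_0$, which can be made arbitrarily close to $\alpha(a_0)$. This proves (a).

For (b), let $x>0$. The continuous function $a\mapsto\zeta_a(x)$ is strictly decreasing by Lemma \ref{compare}(b). Choose $t<t'$ as above in $(\zeta_{a'}(x),\zeta_{a_0}(x))$, and define $a_1<a_2$ by $\zeta_{a_1}(x)=t'$ and $\zeta_{a_2}(x)=t$. The same lemma gives
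\[
\gamma(a_2-a_1)\le\chi_{a_2}(t)-\chi_{a_1}(t)=\chi_{a_1}(t')-\chi_{a_1}(t).
\]
So \eqref{smallgap} again bounds the exponent by $\lambda a'/a_0$.

The first claim of (c) follows from Theorem \ref{thm1} and Fubini's theorem. For rational $t,r>0$ and $n\in\mathbb N$, the set $\{a>1/2:\|\zeta^{(t)}_a\|_{[0,r]}>n\}$ is open by continuity, and almost surely dense by \eqref{zeroone}. If $a$ lies in all these sets, then $\|\zeta_a\|_I=\infty$ for every $I\subset[0,\infty)$ by \eqref{restart}. It remains to intersect this residual set with its counterpart for $-B$.
\end{proof}

\section{Proof of Proposition \ref{upper}}\label{pfupper}

Fix $\nu\in(0,1)$ and put $\ell_k=\nu\min\{\ell(2^{k/2}),k^2\}$ for $k\ge1$. This sequence is non-decreasing and $\sum1/\ell_k<\infty$. It suffices to show that almost surely $\sup_a\omega_a(\eps)\le C\nu^{\beta_0}h_{a_0,\ell}(\eps)$ for small $\eps$, with $C$ depending only on $a_0$ and $\bar a$.

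\begin{proof}[The case $a_0>1/2$]
By Lemma \ref{maximal} we may fix $A\ge1$ and work on the event that $F_{a_0}(u)\le Ae^{-c_0u}$ for all $u$. Let $N=2^k$ and $a_j=a_0+j/N$ for $0\le j\le N(\bar a-a_0)$. Monotonicity in $a$ gives $F_{a_j}(u)\le Ae^{Cj}e^{-c_ju}$ for $u\le N$. Define $r_j$ by
\[
r_j^{q_j}=(1+j)^3\ell_k/\sqrt N .
\]
The sum of $(1+\log A+Cj)(1+j)^{-3}\ell_k^{-1}$ over $j$ and $k$ is finite. By Lemma \ref{maximal} and Borel--Cantelli, for all large $k$ and all $j$ we have $F_{a_j}(u)\le r_je^{-c_ju}$ for $u\ge N$.

Let $\eps=e^{-n}$ be small, and choose $k$ with $N\le n/\theta(\bar a)^2<2N$. For $a\in[a_j,a_j+1/N]$ put $m=\log(r_j/\eps)/(a_j+c_j)$. Since $|\log r_j|\le C\log N$, we have $N\le m\le CN$. Lemma \ref{pathwise} and $F_a\le F_{a_j}$ give
\[
\omega_a(\eps)\le C\big(\eps^2e^{2a_jm}+r_j^2e^{-2c_jm}\big)=2C\eps^{\alpha_j}\big((1+j)^3\ell_k/\sqrt N\big)^{\beta_j}.
\]
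On $[a_0,\bar a]$ the derivative of $\alpha$ is positive, and $\beta\le1$ is Lipschitz. The right side is therefore at most
\[
C\eps^{\alpha_0}\big(\ell_k/\sqrt N\big)^{\beta_0}\cdot(1+j)^3e^{-\gamma j+Cj(\log N)/N}.
\]
For large $N$ the last factor is bounded uniformly in $j$. Since $N\asymp n$ and $\ell_k\le\nu\ell(n)$, we are done.
\end{proof}

\begin{proof}[The case $a_0=1/2$]
Here $\alpha_0=0$ and $\beta_0=1$. By Lemma \ref{compare}(c), for small $\eps$ we have $\omega_a(\eps)\le\omega_{1/2}(\eps^{1/(4\bar a)})$ for all $a\le\bar a$. So it suffices to prove that $\omega_{1/2}(e^{-n})\le C\nu\ell(n)/\sqrt n$ for large $n$. We take $a=1/2$, drop the subscript, fix $T\ge1$, and prove this on the event $\zeta(1)\le T$.

Read backwards, the trajectory through a deterministic point $(t,z)$, $z\ge0$, solves the Bessel equation of dimension $2$ driven by $B_{t-\cdot}-B_t$. By pathwise uniqueness it is a Bessel process $R$ of dimension $2$ started from $z$. For $z>0$ and a Brownian motion $W$, Lamperti's representation gives
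\begin{equation}\label{tail}
\P\Big[\int_0^\sigma\frac{ds}{R_s^2}>m\Big]\le\P\Big[z^2\int_0^me^{2W_u}du\le\sigma\Big]\le\frac{C\sqrt\sigma}{z\sqrt m}.
\end{equation}
The last step uses Bougerol's identity \cite{Bo}: $\sinh W_m$ has the law of $(\int_0^me^{2W_u}du)^{1/2}$ times an independent standard Gaussian. The middle probability is thus at most $C\P[|\sinh W_m|\le\sqrt\sigma/z]$.

Let $i\in\mathbb Z$ satisfy $2^{-i}\le T$, and let $t\in2^{-i}\mathbb Z\cap[0,T]$. Let $2z_{i,t}$ be the position at time $t$ of the trajectory dying at $t+2^{-i}$. It is independent of $B|_{[0,t]}$, and has the law of the modulus of a planar Brownian motion at time $2^{-i}$. Hence $\E[1/z_{i,t}]\le C2^{i/2}$ and $\P[z_{i,t}<4^{-i}]\le C8^{-i}$. Let $X^{i,t}$ be the trajectory through $(t,z_{i,t})$, and put
\[
\xi_i=\max_t\int_{(t-3\cdot2^{-i})^+}^t\big(X^{i,t}_s\big)^{-2}ds,\qquad\Sigma_k=\sum_{i\le k}\xi_i .
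\]
By \eqref{tail}, $\P[\xi_i>m]\le CT2^i/\sqrt m$. By Borel--Cantelli, for all large $i$ we have $\xi_i\le4^i\ell_i^2$ and $\min_tz_{i,t}\ge4^{-i}$.

Consider any trajectory $X$ dying at a time $t'\le T$. Given $i$, take $t\in2^{-i}\mathbb Z\cap(t'-2^{1-i},t'-2^{-i}]$. Then
\[
[t'-2^{2-i},t'-2^{1-i}]\subset[t-3\cdot2^{-i},t],
\]
and if $t\ge0$ then $X\ge X^{i,t}$ on $[0,t]$. Summing over $i\le k$, we see that the clock of $X$ at time $(t'-2^{1-k})^+$ is at most $\Sigma_k$.

Apply this to $X^{k,t}$, where $t+2^{-k}\le T$, and bound the rest of its clock up to time $t$ by $\xi_k$. We get $U(t,z_{k,t})\le2\Sigma_k$. By \eqref{jac}, for large $k$,
\[
\chi(t+2^{-k})-\chi(t)\ge\int_{z_{k,t}}^{2z_{k,t}}e^{-U(t,z)/2}dz\ge4^{-k}e^{-\Sigma_k}\ge\exp(-2\cdot4^k\ell_k^2).
\]
Thus $\omega_{1/2}(e^{-n})\le2^{1-k}$ whenever $k$ is large and $2\cdot4^k\ell_k^2<n$. Put $k_n=\lceil\log_2n\rceil$ and take the largest $k$ with $2\cdot4^k\ell_{k_n}^2<n$. For large $n$ this $k$ is large and at most $k_n$. Hence $\omega_{1/2}(e^{-n})\le C\ell_{k_n}/\sqrt n\le C\nu\ell(n)/\sqrt n$.
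\end{proof}

\section{Proof of Proposition \ref{lower}}\label{pflower}

Let $a$ range over a compact interval $J\subset[1/2,\infty)$, which is a single point for part (a). Let $b:[0,\infty)\to\mathbb R$ satisfy
\begin{equation}\label{b}
b(0)\le0,\qquad 0\le b(u')-b(u)\le\log\frac{1+u'}{1+u}\quad(u\le u').
\end{equation}
The constants $C,\gamma$ depend on $J$ but not on $b$. We consider integers $m\ge m_0$, where $m_0$ is large depending on $b$; in particular $|b(m)|\le m^{1/4}/4$.

Let $L$ be a large constant. For $x\in[1,2]$, let $G_{a,m}(x)$ be the event that the $a$-trajectory from $x$ has divergent clock and satisfies
\begin{gather*}
V_u\ge\min\{u^{1/4},\,b(m)+|u-m|^{1/4}\}-L\quad(u\ge0),\\
V_u\le L+u\quad(u\le m),\qquad V_u\le b(m)+L+2\theta(u-m)\quad(u\ge m).
\end{gather*}
On this event $|V_m-b(m)|\le L$, and $\zeta_a$ has a large increment. Indeed, put
\begin{equation}\label{eps}
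\eps=\rho_me^{-am}\asymp e^{-b(m)-\theta^2m/2}.
\end{equation}
If the trajectory from $x-\eps$ were alive at $\tau_m$, then by \eqref{gap} it would lie at least $\eps e^{am}=\rho_m$ below $\rho_m$, which is impossible. Hence
\begin{equation}\label{incr}
\zeta_a(x)-\zeta_a(x-\eps)\ge\int_m^{m+1}\rho_u^2\,du\ge\gamma e^{-2cm-2b(m)}\ge\gamma\,\eps^\alpha e^{-(2-\alpha)b(m)}.
\end{equation}

Put $w_{a,m}=e^{b(m)+\theta^2m/2}$, $\pi_{a,m}=e^{qb(m)}m^{-3/2}$, and
\[
K_{a,m}(u,v)=\begin{cases}\pi_{a,m}\,e^{-u^{1/4}/4}\,\one_{v\ge-L},&u\le m/2,\\
e^{b(u)-|u-m|^{1/4}/2}\,\one_{v\ge b(0)-L},&u>m/2.\end{cases}
\]

\begin{lemma}\label{first}
There is an absolute constant $L$ such that $w_{a,m}\P[G_{a,m}(x)]\ge\gamma\pi_{a,m}$ and
\[
w_{a,m}\,\P\big[G_{a,m}(x)\,\big|\,V|_{[0,u]}\big]\le Ce^{\theta^2u/2}K_{a,m}(u,V_u).
\]
The second bound holds for every $u$ and every initial path, continued by a Brownian motion with drift $\theta$.
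\end{lemma}

\begin{proof}
Let $n=m/3$. Call a path on $[0,n]$ good if it stays between $u^{1/4}-L$ and $L+u$ and ends in $[\gamma_1\sqrt n,\sqrt n/\gamma_1]$. A three-dimensional Bessel process $R$ eventually lies between $u^{1/4}$ and $u$, by \cite{DE} and the law of large numbers. So for large $L$ and small $\gamma_1$, the path $R-2$ is good with probability at least $1/2$, uniformly in $R_0\in[1,3]$ and in large $n$. Brownian motion killed at $0$ has density $R_0/R_n$ with respect to $R$. Thus a Brownian motion started in $[-1,1]$ is good with probability at least $\gamma/\sqrt n$.

Require that $|V_m-b(m)|\le1$, that $V$ and $V_{m-\cdot}-b(m)$ are both good, and that $V$ stays in $[\gamma_1\sqrt n/4,4\sqrt n/\gamma_1]$ during $[n,2n]$. By scaling, the killed transition density for the middle third is at least $\gamma/\sqrt n$. Reversing time in the last third, we find that these requirements have $\Q$-probability at least $\gamma m^{-3/2}$. They imply the conditions of $G_{a,m}(x)$ on $[0,m]$. Given them, the conditions after time $m$ have $\P$-probability at least $1/2$ for large $L$, because $\theta\ge1$. Now \eqref{girs} gives the first bound.

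For $u\le m$ and $V_u=v$, by \eqref{girs} the left side of the second bound is at most
\[
Ce^{\theta^2u/2}\,e^{qb(m)-\theta v}\,Q,
\]
where $Q$ is the conditional $\Q$-probability of the conditions on $[0,m]$.

Let $u\le m/2$. The conditions force $v\ge u^{1/4}/2-L$. They also force $V\ge-L$ on $[u,u+m/8]$, $V\ge b(m)-L$ on $[7m/8,m]$, and $|V_m-b(m)|\le L$. Use the reflection principle on the first of these intervals and, in reversed time, on the second. Bound the transition density between them by $C/\sqrt m$. This gives $Q\le C(v+L)m^{-3/2}$. Since $(v+L)e^{-\theta v}\le Ce^{-u^{1/4}/4}$, the bound follows.

For $m/2<u\le m$ the conditions force $v\ge b(m)+(m-u)^{1/4}/2-L$, and we use $Q\le1$. For $u>m$ they force $v\ge b(m)-L$, and we bound the left side by $w_{a,m}=e^{\theta^2u/2}e^{b(m)-\theta^2(u-m)/2}$. In both cases we conclude with $b(0)\le b(m)\le b(u)+\log2$.
\end{proof}

Let $\mathcal S$ be a finite set of pairs $(a,m)$, and let $\Pi=\sum_{\mathcal S}\pi_{a,m}$. For each $a'$ occurring in $\mathcal S$, let $m(a')$ be the least $m'$ with $(a',m')\in\mathcal S$. In the notation \eqref{zu}, we associate with the $a$-trajectory from $x$ the variables
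\[
\Xi_{a'}=\int_0^\infty\rho_u\,e^{c'U'_u+b(U'_u)}\,\one\big\{z_u\le e^{L-b(0)-c'm(a')/2}\big\}\,du .
\]

\begin{lemma}\label{second}
Suppose that $\Pi\ge1$, and that $\sum_{a'\ne a}\E[\Xi_{a'}\,|\,G_{a,m}(x)]\le1$ for all $(a,m)\in\mathcal S$ and $x\in[1,2]$. Then with probability at least $\gamma$ one of these events $G_{a,m}(x)$ occurs.
\end{lemma}

\begin{proof}
Let $G^*_{a,m}(x)=G_{a,m}(x)\cap\{\sum_{a'\ne a}\Xi_{a'}\le2\}$. On this event we also have $\Xi_a\le\int_0^\infty e^{b(u)-V_u}du\le C$, by \eqref{b} and the lower barrier. Put
\[
\mathcal N=\sum_{(a,m)\in\mathcal S}w_{a,m}\int_1^2\one_{G^*_{a,m}(x)}\,dx .
\]
Markov's inequality and Lemma \ref{first} give $\E\mathcal N\ge\gamma\Pi$.

Fix $(a,m,x)$ and let $T=\zeta_a(x)$, so that $G^*_{a,m}(x)\in\mathcal F_T$, where $\mathcal F$ is the filtration of $B$. Let $\mathcal N_T$ be the part of $\mathcal N$ coming from trajectories that die after $T$. By the strong Markov property, Lemma \ref{first} and \eqref{jac},
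\[
\E[\mathcal N_T\,|\,\mathcal F_T]\le C\sum_{(a',m')\in\mathcal S}\int_0^\infty e^{c'u}K_{a',m'}(u,-\log z-c'u)\,dz,\qquad u=U_{a'}(T,z).
\]
Where $u\le m'/2$, the integrand vanishes unless $z\le e^{L-c'u}$. Splitting according to $\lfloor u\rfloor=j$, we bound this part by $C\Pi\sum_je^{-j^{1/4}/4}\le C\Pi$. After summation over $m'$, the remaining part is at most
\[
C\sum_{a'}\int_0^\infty e^{c'u+b(u)}\,\one\big\{u>m(a')/2,\ z\le e^{L-b(0)-c'u}\big\}\,dz .
\]
By Lemma \ref{profile}, $u\le2$ for $z\ge z_0$, so such $z$ do not contribute. For $z<z_0$ substitute $z=z_s$, so that $|dz|=2a\rho_s\,ds$ and $u\le U'_s+2$. The last display is then at most $C\sum_{a'}\Xi_{a'}$.

Hence $\E[\mathcal N_T|\mathcal F_T]\le C\Pi$ on $G^*_{a,m}(x)$. Pairs of trajectories with equal death times have Lebesgue measure zero, because each $\zeta_{a'}$ is injective. Ordering the pairs by their death times gives $\E\mathcal N^2\le C\Pi\,\E\mathcal N$. Therefore $\P[\mathcal N>0]\ge(\E\mathcal N)^2/\E\mathcal N^2\ge\gamma$.
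\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}(a)]
For $A>0$ take
\[
b(u)=\frac1q\log\frac{\sqrt{1+u}}{\ell(1+u)}-A,
\]
which satisfies \eqref{b}. Then $\sum_m\pi_{a,m}=\infty$. For each large $m_0$, Lemma \ref{second} thus applies to $\mathcal S=\{(a,m):m_0\le m\le m_1\}$ once $m_1$ is large. So with probability at least $\gamma$, some $G_{a,m}(x)$ occurs for infinitely many $m$. In \eqref{eps} we have $\log(1/\eps)\sim\theta^2m/2$, and $\ell(2u)\le\sqrt2\,\ell(u)$. By \eqref{incr}, the upper limit in (a) is at least $\gamma e^{(2-\alpha)A}$ with probability at least $\gamma$. Since $\gamma$ does not depend on $A$, we can let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}(b)]
Shrink $J$ so that Lemma \ref{decor} applies, and take $b\equiv-A$. Let $d_m$ be the largest integer power of $2$ not exceeding $m^{-1/2}\log m$, and let
\[
\mathcal S=\{(a,m):m_0\le m\le m_1,\ a\in J\cap d_m\mathbb Z\}.
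\]
These grids are nested. Since $\sum1/(m\log m)=\infty$, we have $\Pi\ge1$ for large $m_1$. We check the other hypothesis of Lemma \ref{second} for large $m_0$, uniformly in $m_1$. Constants $C_A$ may depend on $A$.

Write $G=G_{a,m}(x)$ and $\Gamma_u=\rho_ue^{c'U'_u}$. On $G$ we have $V_s\le L+2\theta s$ for all $s$, so $z_u\ge e^{-C(1+u)}$. Since $c'$ is bounded below on $J$ and $m_0$ is large, the indicator in $\Xi_{a'}$ vanishes unless
\begin{equation}\label{levels}
m_0\le m(a')\le Cu .
\end{equation}
For a given $u$, at most $C\sqrt u$ values of $a'$ satisfy \eqref{levels}. Fix one with $a'\ne a$.

On $G$ we have $\sup\rho\le e^{L+A}$, so the point $x'$ of Lemma \ref{decor} is at most $C_A$, by Lemma \ref{compare}(a). With $p=\theta/q$, this gives $\Gamma_u^{pq'}\le C_Ae^{-\theta V_u}\mathcal E^p$ on $G$. Condition on $V|_{[0,u]}$ and use Lemma \ref{first}, \eqref{girs} and Lemma \ref{decor}:
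\[
\E\big[\Gamma_u^{pq'}\,\big|\,G\big]\le C_A\,\frac{\sup_vK_{a,m}(u,v)}{\pi_{a,m}}\,e^{-\gamma(a-a')^2u}.
\]
For $u\le m/2$ and for $u\ge2m$, the right side is at most $C_Ae^{-\gamma u^{1/4}}$. For $m/2<u<2m$, the nesting of the grids and \eqref{levels} give $|a-a'|\ge\gamma m^{-1/2}\log m$. The right side is then at most $C_Am^{3/2}e^{-\gamma\log^2m}$. Since $1\le pq'\le C$, Jensen's inequality gives $\E[\Gamma_u|G]\le C_Au^{-3}$ in all cases. Therefore
\[
\sum_{a'\ne a}\E[\Xi_{a'}\,|\,G]\le C_A\int_{m_0/C}^\infty u^{-5/2}du\le1
\]
for large $m_0$. By Lemma \ref{second} and \eqref{incr}, $\sup_{a\in J}\|\zeta_a\|_{[0,2]}\ge\gamma e^A$ with probability at least $\gamma$. Again $\gamma$ does not depend on $A$, and we let $A\to\infty$.
\end{proof}

\end{document}
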